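\documentclass[letterpaper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
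\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\equivH}{equivH}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Hilbert Series of Shift Invariant Algebras]{Rational and Transcendental Hilbert Series of Shift Invariant Algebras and Segre Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maraj and Nagel proved that a Segre product of filtrations of monomial algebras has a rational equivariant Hilbert series if its factors are represented by regular languages. They asked how far their results extend to arbitrary shift invariant monomial algebras. We show that a Segre product of non-artinian families has a rational equivariant Hilbert series if and only if every factor has one. We then prove rationality for every filtration that is generated up to shifting by finitely many quadratic monomials, and in any degree if its algebras are seminormal. The bound on the degree is sharp. In every degree at least three we give a filtration whose equivariant Hilbert series satisfies no algebraic differential equation. The same happens for two quintic monomials in a single row of variables.
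\end{abstract}

\maketitle

\section{Introduction}

Chains of ideals $I_n \subset \K[x_{i,j} \mid i \in [c], j \in [n]]$ that are invariant under permutations or increasing maps of the second index are finitely generated up to symmetry, by work of Cohen \cite{C} and of Hillar and Sullivant \cite{HS}. Nagel and R\"omer \cite{NR} collected the Hilbert series of such a chain in one power series, its equivariant Hilbert series, and proved that it is rational. Krone, Leykin and Snowden \cite{KLS} gave a proof by regular languages, a method that goes back to Sam and Snowden \cite{SS}. Nagel \cite{N} extended the result to modules.

Building on their work on hierarchical models \cite{MN1}, Maraj and Nagel \cite{MN2} went beyond this noetherian setting in two directions. Their main theorem says that the Segre product of two filtrations of monomial algebras has a rational equivariant Hilbert series if both factors are represented by regular languages \cite[Theorem 3.7]{MN2}. They also began the study of algebras that are invariant only under the shift $x_{i,j} \mapsto x_{i,j+1}$. They found regular languages, and thus proved rationality, for
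\[
\K[x_i^2, x_ix_{i+1},\ldots,x_ix_{i+k} \mid i \in [n]] \quad \text{and} \quad \K[x_ix_{i+1}, x_ix_{i+2} \mid i \in [n]]
\]
(see \cite[Theorems 5.3 and 7.5]{MN2}). They left open what happens for arbitrary shift invariant monomial algebras. We are not aware of a later general result or counterexample. In this paper we address both directions.

For Segre products we replace the hypothesis on languages by a necessary and sufficient condition. If two families of standard graded algebras each have a non-artinian member, then their Segre product has a rational equivariant Hilbert series if and only if both families do (see Theorem~\ref{thm:Segre}). Sufficiency follows quickly from a classical fact on Hadamard products. Necessity uses the Hadamard quotient theorem.

This reduces the problem to a single filtration, and our main results concern that case. Suppose $A_n$ is generated by the first $n$ shifts of finitely many monomials of degree $e$. We prove that the equivariant Hilbert series of $(A_n)_{n \in \N}$ is rational if $e \le 2$, and for every $e$ if the algebras $A_n$ are normal or merely seminormal (see Theorem~\ref{thm:rational}). The quadratic case contains all the algebras displayed above. The new idea is to let an automaton read the terms of the numerator of the multigraded Hilbert series, with signs, instead of the monomials of $A_n$. Transfer matrices have also been used for the Ehrhart functions of particular polytopes cut out by local inequalities (see, e.g., \cite{JWZ}). There the matrix depends on the degree, whereas here one matrix serves all degrees.

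In general, rationality fails, and it fails as soon as $e = 3$. We show that the equivariant Hilbert series of the algebras
\[
A_n = \K[\,x_kz_k^2,\ y_kz_k^2,\ x_ky_{k+1}^2,\ y_kx_{k+1}^2 \mid k \in [n]\,]
\]
satisfies no algebraic differential equation in the variable that records $n$. There are such examples for every $e \ge 3$ (see Theorem~\ref{thm:cubic}). Hence rationality holds for all filtrations generated up to shifting by finitely many monomials of degree $e$ if and only if $e \le 2$. One row of variables and two monomials already suffice for a counterexample. For $1 < b < e$, the algebras $\K[x_kx_{k+1}^{e-1}, x_k^bx_{k+1}^{e-b} \mid k \in [n]]$ have a rational equivariant Hilbert series precisely when $2b \ge e$ (see Theorem~\ref{thm:one row}).

The paper is arranged as follows. Section~\ref{sec:basic} fixes notation, and Section~\ref{sec:Segre} treats Segre products. The rationality results for shift invariant algebras are proved in Section~\ref{sec:rational}. In Section~\ref{sec:recursion} we derive a recursion for the Hilbert series of certain filtrations and deduce a criterion for transcendence. We apply it in Section~\ref{sec:examples}, which ends with some open questions.

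\section{Basic Concepts}\label{sec:basic}

Throughout, $\K$ is any field, $\N = \{1,2,\ldots\}$, $\N_0 = \N \cup \{0\}$ and $[n] = \{1,\ldots,n\}$. Inequalities between vectors are meant entrywise. We write $|\bu|$ for the sum and $\|\bu\|$ for the maximum of the entries of a non-negative vector $\bu$.

A \emph{family} is a collection $\sA = (A_\bm)_{\bm \in \N^k}$ of noetherian standard graded $\K$-algebras. Its \emph{equivariant Hilbert series} is
\[
\equivH_\sA(\bs,t) = \sum_{\bm \in \N^k} H_{A_\bm}(t)\, \bs^\bm, \quad \text{where } H_{A}(t) = \sum_{d \ge 0} \dim_\K [A]_d\, t^d
\]
and $\bs = (s_1,\ldots,s_k)$. A power series $F$ is \emph{rational} if $QF = P$ for polynomials $P$ and $Q \neq 0$. The following observation applies to any variable in the role of $t$.

\begin{lm}\label{lem:coefficients}
A series $F = \sum_d F_d(\bs) t^d \in \Z[[\bs,t]]$ is rational if and only if every $F_d$ is in $\Q(\bs)$ and $F$ is a rational series in $t$ over the field $\Q(\bs)$. In this case there is a nonzero $D \in \Z[\bs]$ with $D^{d+1}F_d \in \Z[\bs]$ for all $d$.
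\end{lm}

\begin{proof}
Let $QF = P$ with $Q = \sum Q_it^i \ne 0$ and $P = \sum P_it^i$ in $\Z[\bs,t]$. After cancelling a power of $t$ we have $D = Q_0 \neq 0$. Since $DF_d = P_d - \sum_{i=1}^d Q_iF_{d-i}$, induction gives $D^{d+1}F_d \in \Z[\bs]$. For the converse, clear denominators.
\end{proof}

Let $\sh_k$ be the endomorphism of $\K[x_{i,j} \mid i \in [c], j \in \N]$ with $\sh_k(x_{i,j}) = x_{i,j+k}$.

\begin{defn}\label{def:shift}
Let $m_1,\ldots,m_r$ be monomials of the same degree $e \ge 1$. The filtration \emph{generated up to shifting} by $m_1,\ldots,m_r$ is the family $\sA = (A_n)_{n \in \N}$ with
\[
A_n = \K[\,\sh_{k-1}(m_i) \mid i \in [r], k \in [n]\,].
\]
We give each of these generators degree one, and we call $\sA$ a \emph{shift filtration of degree $e$}.
\end{defn}

Choose $w$ such that $m_1,\ldots,m_r$ involve only variables $x_{i,j}$ with $j \le w$. The \emph{presentation ideal} $I_n$ is the kernel of the map
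\[
\K[Y_{i,k} \mid i \in [r], k \in [n]] \to A_n, \quad Y_{i,k} \mapsto \sh_{k-1}(m_i).
\]
This map sends $Y^\bu$ to $\bx^{\pi(\bu)}$ for a linear map
\[
\pi = \pi_n \colon \Z^{[r] \times [n]} \to \Z^{[c] \times [n+w-1]}.
\]
The exponents of the monomials in $A_n$ form the monoid $S_n = \pi(\N_0^{[r] \times [n]})$. We regard $\bu$ as a sequence of columns $\bu_1,\ldots,\bu_n \in \Z^r$ and put $\bu_k = 0$ for $k \notin [n]$. Then the $j$-th column of $\pi(\bu)$ is a linear function of $\bu_{j-w+1},\ldots,\bu_j$ that depends neither on $j$ nor on $n$. Every generator involves some variable, and the exponents of a fixed variable in all generators of $A_n$ add up to at most $re$. Therefore
\begin{equation}\label{eq:norms}
\|\bu\| \le \|\pi(\bu)\| \le re\,\|\bu\| \quad \text{for all } \bu \ge 0.
\end{equation}

A language on a finite alphabet $\Sigma$ is \emph{regular} if it is recognized by a finite automaton. Regular languages are closed under intersections, complements, monoid homomorphisms, and substitution of regular languages for letters \cite[Chapter 3]{HU}. Assign to each letter $a \in \Sigma$ a weight $\rho(a) \in s\,\Z[z]$, and extend $\rho$ multiplicatively to words. If $\cL$ is regular, then
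\begin{equation}\label{eq:transfer}
\sum_{\omega \in \cL} \rho(\omega) \in \Z[z][[s]] \quad \text{is rational.}
\end{equation}
This is the transfer-matrix method \cite[Theorem 4.7.2]{St2}, applied to a deterministic automaton for $\cL$.

Finally, suppose the alphabet is divided into $\tau$-letters and $\alpha$-letters. As in \cite[Definition 3.6]{MN2}, a language \emph{represents} $(A_n)_{n \in \N}$ if, for all $n \gg 0$ and all $d$, it has exactly $\dim_\K [A_n]_d$ words with $n$ $\tau$-letters and $d$ $\alpha$-letters.

\section{Segre Products}\label{sec:Segre}

The Segre product of standard graded algebras is $A \boxtimes B = \bigoplus_d [A]_d \otimes_\K [B]_d$. For families $\sA = (A_\bm)_{\bm \in \N^k}$ and $\sB = (B_\bn)_{\bn \in \N^l}$, set $\sA \boxtimes \sB = (A_\bm \boxtimes B_\bn)_{(\bm,\bn) \in \N^{k+l}}$.

We need two facts about series in one variable over a field $L$ of characteristic zero. The first is classical: if $\sum a_dt^d$ and $\sum b_dt^d$ are rational, then so is their Hadamard product $\sum a_db_dt^d$ (see \cite[Section 4.2]{St2}). The second is the Hadamard quotient theorem of Pourchet and van der Poorten. It was applied to series in several variables in \cite{Ne}.

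\begin{thm}[\cite{vdP,Ru}]\label{thm:quotient}
Let $\sum b_dt^d$ and $\sum c_dt^d$ be rational series in $L[[t]]$ with $b_d \neq 0$ for all $d$. If all quotients $c_d/b_d$ lie in a finitely generated subring of $L$, then $\sum (c_d/b_d)t^d$ is rational.
\end{thm}

The next result strengthens \cite[Theorem 3.7(b)]{MN2}. The algebras need not be monomial, and no maps between them are required.

\begin{thm}\label{thm:Segre}
Let $\sA$ and $\sB$ be families of noetherian standard graded algebras.
\begin{itemize}
\item[(a)] If $\equivH_\sA$ and $\equivH_\sB$ are rational, then so is $\equivH_{\sA \boxtimes \sB}$.
\item[(b)] If $\equivH_{\sA \boxtimes \sB}$ is rational and some member of $\sB$ is not artinian, then $\equivH_\sA$ is rational.
\end{itemize}
\end{thm}

\begin{proof}
Write $\equivH_\sA = \sum_d a_d(\bs)t^d$ and $\equivH_\sB = \sum_d b_d(\bs')t^d$ with disjoint sets of variables $\bs$ and $\bs'$. Then
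\[
\equivH_{\sA \boxtimes \sB} = \sum_{d \ge 0} a_d(\bs)\, b_d(\bs')\, t^d.
\]

(a) By Lemma~\ref{lem:coefficients}, this is the Hadamard product of two rational series over the field $\Q(\bs,\bs')$. Hence it is rational over this field, and the same lemma gives the claim.

(b) Choose $\bn$ such that $B_\bn$ is not artinian. Since $B_\bn$ is standard graded, $\beta_d = \dim_\K [B_\bn]_d$ is positive for every $d$, and $\sum \beta_dt^d$ is rational. Applying Lemma~\ref{lem:coefficients} to each variable of $\bs'$ in turn, we see that the coefficient of $(\bs')^\bn$ in $\equivH_{\sA \boxtimes \sB}$ is rational. This coefficient is $\sum_d \beta_da_d(\bs)t^d$. Thus there is a nonzero $D \in \Z[\bs]$ with $\beta_dD^{d+1}a_d \in \Z[\bs]$ for all $d$. The power series $D^{d+1}a_d$ has integer coefficients, and we have just seen that it is a polynomial. So every $a_d$ lies in the finitely generated ring $\Z[\bs,D^{-1}]$. Theorem~\ref{thm:quotient} with $L = \Q(\bs)$ shows that $\sum a_dt^d$ is rational over $\Q(\bs)$, and Lemma~\ref{lem:coefficients} completes the proof.
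\end{proof}

\begin{cor}\label{cor:Segre}
A Segre product of finitely many shift filtrations has a rational equivariant Hilbert series if and only if each factor has one.
\end{cor}

\begin{proof}
The members of a shift filtration are nonzero in every degree, and so are their Segre products. Apply Theorem~\ref{thm:Segre} and induction on the number of factors.
\end{proof}

\section{Quadratic and Seminormal Algebras}\label{sec:rational}

Let $\sA$ be a shift filtration as in Definition~\ref{def:shift}. Consider the multigraded Hilbert series of $A_n$ and its numerator,
\[
H_n(\bx) = \sum_{\bb \in S_n} \bx^\bb \quad \text{and} \quad K_n(\bx) = H_n(\bx) \prod_{i \in [r],\, k \in [n]} \big(1 - \sh_{k-1}(m_i)\big).
\]
For any monomial order, the monomials outside the initial ideal $\ini(I_n)$ map bijectively onto the monomials of $A_n$. If $G$ is a finite set of monomials generating $\ini(I_n)$, then inclusion-exclusion gives
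\begin{equation}\label{eq:lcm}
K_n(\bx) = \sum_{G' \subseteq G} (-1)^{\#G'} \bx^{\pi(\bu_{G'})},
\end{equation}
where $Y^{\bu_{G'}}$ is the least common multiple of $G'$. In particular, $K_n$ is a polynomial. Our rationality results rest on the following criterion.

\begin{prop}\label{prop:criterion}
If there is an integer $B$ such that every $K_n$ has degree at most $B$ in each variable, then $\equivH_\sA$ is rational.
\end{prop}

\begin{proof}
Expanding the product in the definition of $K_n$ shows that the coefficient of $\bx^\bb$ is $\sum (-1)^{|\bff|}$, summed over all $\bff \in \{0,1\}^{[r] \times [n]}$ with $\bb - \pi(\bff) \in S_n$. By assumption this coefficient vanishes unless $\|\bb\| \le B$. Hence
\begin{equation}\label{eq:pairs}
K_n(z,\ldots,z) = \sum_{(\bb,\bff) \in \mathcal{P}_n} (-1)^{|\bff|} z^{|\bb|},
\end{equation}
where $\mathcal{P}_n$ is the set of pairs $(\bb,\bff)$ with $\|\bb\| \le B$, $\bff \in \{0,1\}^{[r] \times [n]}$ and $\bb = \pi(\bff + \bu)$ for some $\bu \ge 0$. Any such $\bu$ satisfies $\|\bu\| \le B$ by \eqref{eq:norms}.

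Write a triple $(\bb,\bff,\bu)$ of this kind as the word of length $n+w-1$ whose $j$-th letter is
\[
(\bb_j,\bff_j,\bu_j) \in \{0,\ldots,B\}^c \times \{0,1\}^r \times \{0,\ldots,B\}^r.
\]
The language $\cL'$ of all these words, for all $n \in \N$, is described by three conditions. The length is at least $w$. The last $w-1$ letters have $\bff_j = \bu_j = 0$. Each $\bb_j$ equals a fixed linear function of the vectors $\bff_k + \bu_k$ with $j-w < k \le j$. An automaton that counts up to $w$ and stores the last $w-1$ letters can check all three. So $\cL'$ is regular.

Deleting the third component of each letter is a monoid homomorphism. Thus the image $\cL$ of $\cL'$ is regular. Its words of length $n+w-1$ correspond bijectively to the elements of $\mathcal{P}_n$. Give the letter $(\bb_j,\bff_j)$ the weight $(-1)^{|\bff_j|}z^{|\bb_j|}s$. By \eqref{eq:transfer} and \eqref{eq:pairs}, the series $\sum_n K_n(z,\ldots,z)s^{n+w-1}$ is rational.

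Set $Z_n(t) = (1-t)^{rn}H_{A_n}(t)$ and $Z(s,t) = \sum_{n \ge 1} Z_n(t)s^n$. Then $K_n(z,\ldots,z) = Z_n(z^e)$, and so $Q(s,z)Z(s,z^e) = P(s,z)$ for some polynomials $P$ and $Q \neq 0$. Separating the exponents of $z$ according to their residues modulo $e$ shows that $Z(s,t)$ is rational. Hence so is $\equivH_\sA(s,t) = Z\big(s/(1-t)^r,t\big)$.
\end{proof}

We verify the criterion in two situations. The first lemma is a form of the known description of toric ideals of graphs by even closed walks (see \cite{V,OH}). We include a proof that allows loops and multiple edges.

\begin{lm}\label{lem:quadratic}
Assume $e = 2$ and fix a monomial order. A monomial $Y^\bu$ is in $\ini(I_n)$ if and only if there are $\bv,\bv' \in \{0,1,2\}^{[r] \times [n]}$ with $\bv \le \bu$, $\pi(\bv) = \pi(\bv')$ and $Y^\bv > Y^{\bv'}$.
\end{lm}

\begin{proof}
The condition is clearly sufficient. Let $Y^\bu \in \ini(I_n)$. There is some $\bu' \ge 0$ with $\pi(\bu') = \pi(\bu)$ and $Y^\bu > Y^{\bu'}$. View each generator $\sh_{k-1}(m_i)$ as an edge or loop on the set of variables, and take $u_{i,k}$ red and $u'_{i,k}$ blue copies of it. Every vertex meets equally many red and blue ends of edges. Matching these ends at each vertex partitions the edges into closed walks whose colors alternate. Among all partitions into closed alternating walks, choose one with the most walks.

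Let $\xi_0,\xi_1,\ldots,\xi_{2l} = \xi_0$ be the vertices along one of these walks. If $\xi_i = \xi_j$ for indices $0 \le i < j < 2l$ of the same parity, then the walk splits into two closed alternating walks, contrary to our choice. So no variable occurs more than twice in $\xi_0\xi_1 \cdots \xi_{2l-1}$. This monomial is both the product of the red edges and the product of the blue edges of the walk. Hence the vectors $\bv$ and $\bv'$ that count its red and blue edges satisfy $\pi(\bv) = \pi(\bv')$, and their entries are at most $2$ by \eqref{eq:norms}. The pairs $(\bv,\bv')$ of all the walks add up to $(\bu,\bu')$. As $Y^\bu > Y^{\bu'}$, at least one of them has $Y^\bv > Y^{\bv'}$.
\end{proof}

A domain $A$ is \emph{seminormal} if it contains every element $f$ of its field of fractions with $f^2,f^3 \in A$. Normal domains are seminormal. We use Stanley's reciprocity theorem \cite{St1} (see also \cite[Theorem 4.3]{BR}). It states that if $F$ is a pointed cone generated by finitely many vectors of a lattice $\Lambda$, and $F^\circ$ is its relative interior, then the rational functions $G_F(\bx) = \sum_{\bb \in F \cap \Lambda} \bx^\bb$ and $G_{F^\circ}(\bx) = \sum_{\bb \in F^\circ \cap \Lambda} \bx^\bb$ satisfy
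\[
G_{F^\circ}(\bx^{-1}) = (-1)^{\dim F} G_F(\bx).
\]

\begin{lm}\label{lem:seminormal}
If $A_n$ is seminormal, then $K_n$ has degree at most $re$ in each variable.
\end{lm}

\begin{proof}
For each face $F$ of the real cone spanned by $S_n$, let $\Lambda_F$ be the group generated by $S_n \cap F$. We first recall why
\begin{equation}\label{eq:faces}
S_n = \biguplus_F \,(F^\circ \cap \Lambda_F)
\end{equation}
(see \cite{RR}). The inclusion $\subseteq$ is clear. Let $\bb \in F^\circ \cap \Lambda_F$. Then $\bb$ is an integer combination of the generators of $S_n$ that lie in $F$, and some positive multiple of $\bb$ is a combination of all these generators with positive integer coefficients. Hence $N\bb \in S_n$ for all large $N$. If $\bb \notin S_n$, choose the largest $N$ with $N\bb \notin S_n$. Then $f = \bx^{N\bb}$ is in the field of fractions of $A_n$ and satisfies $f^2,f^3 \in A_n$ but $f \notin A_n$. This contradiction proves \eqref{eq:faces}.

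Reciprocity, applied to each $F$ with the lattice $\Lambda_F$, gives
\[
H_n(\bx^{-1}) = \sum_F (-1)^{\dim F} G_F(\bx).
\]
All faces lie in the non-negative orthant. So the right-hand side is a polynomial divided by a product $Q$ of binomials $1 - \bx^\bb$ with $0 \ne \bb \ge 0$. Let $\bx^\ba$ be the product of all $rn$ generators of $A_n$. Then
\[
\bx^\ba K_n(\bx^{-1}) = H_n(\bx^{-1}) \prod_{i,k} \big(\sh_{k-1}(m_i) - 1\big).
\]
The left-hand side is a Laurent polynomial, and it becomes a polynomial after multiplication by $Q$. No variable divides $Q$, so it is a polynomial already. Thus every exponent $\bb$ of $K_n$ satisfies $\bb \le \ba$. Finally, $\|\ba\| \le re$ by \eqref{eq:norms}.
\end{proof}

We are ready for the main result of this section.

\begin{thm}\label{thm:rational}
A shift filtration $\sA = (A_n)_{n \in \N}$ of degree $e$ has a rational equivariant Hilbert series in each of the following cases:
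\begin{itemize}
\item[(a)] $e \le 2$;
\item[(b)] $A_n$ is seminormal, for example normal, for all $n \gg 0$;
\item[(c)] there is an integer $B$ such that, for all $n \gg 0$, some initial ideal of $I_n$ is generated by monomials whose exponents are at most $B$. The monomial order may depend on $n$.
\end{itemize}
The same is true for every Segre product of finitely many such filtrations.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:criterion}, it is enough to bound the degree of $K_n$ in each variable for $n \gg 0$. In Case (b) this is Lemma~\ref{lem:seminormal}. In Case (c), \eqref{eq:lcm} and \eqref{eq:norms} give the bound $reB$. If $e = 2$, then (c) holds with $B = 2$ by Lemma~\ref{lem:quadratic}. If $e = 1$, replace each $m_i$ by its square, which gives isomorphic algebras. The last assertion follows from Corollary~\ref{cor:Segre}.
\end{proof}

The proof counts words with signs, so it does not produce a language that represents $\sA$. In the quadratic case such a language exists as well.

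\begin{prop}\label{prop:language}
Every shift filtration of degree $e \le 2$ is represented by a regular language.
\end{prop}

\begin{proof}
As above, we may assume $e = 2$. Use the lexicographic order with $Y_{1,1} > \cdots > Y_{r,1} > Y_{1,2} > \cdots$. Encode $Y^\bu$ by the word
\[
\alpha_1^{u_{1,1}} \cdots \alpha_r^{u_{r,1}}\,\tau \ \cdots\ \alpha_1^{u_{1,n}} \cdots \alpha_r^{u_{r,n}}\,\tau .
\]
Next, read a pair $\bv,\bv' \in \{0,1,2\}^{[r] \times [n]}$ as the word with letters $(\bv_k,\bv'_k)$, $k \in [n]$. The pairs with $\pi(\bv) = \pi(\bv')$ and $Y^\bv > Y^{\bv'}$ form a regular language. Indeed, an automaton that stores the last $w-1$ letters can compare the $j$-th columns of $\pi(\bv)$ and $\pi(\bv')$ on reading the $j$-th letter, and the remaining $w-1$ columns at the end. It can also store the sign of the first nonzero entry of $\bv - \bv'$.

In this language, substitute $\alpha_1^{v_{1,k}}\alpha_1^* \cdots \alpha_r^{v_{r,k}}\alpha_r^*\,\tau$ for the letter $(\bv_k,\bv'_k)$. The result is regular. By Lemma~\ref{lem:quadratic}, it consists of the words that encode monomials in the ideals $\ini(I_n)$. Its complement in $(\alpha_1^* \cdots \alpha_r^*\tau)^*$ is regular and represents $\sA$.
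\end{proof}

\begin{ex}
For every finite non-empty set $D \subset \N_0$, the algebras $\K[x_ix_{i+j} \mid i \in [n], j \in D]$ are represented by a regular language and have a rational equivariant Hilbert series. The cases $D = \{0,1,\ldots,k\}$ and $D = \{1,2\}$ were treated in \cite{MN2}.
\end{ex}

\section{A Criterion for Transcendence}\label{sec:recursion}

We call $y \in \C(t)[[s]]$ \emph{differentially transcendental} if $y, \partial y/\partial s, \partial^2 y/\partial s^2,\ldots$ are algebraically independent over $\C(s,t)$. Such a series is not rational, algebraic or D-finite. The \emph{degree} of a rational function of $t$ is the degree of its numerator minus the degree of its denominator, with $\deg 0 = -\infty$. The proof of the next lemma uses a classical recursion for power series solutions of differential equations, due to Hurwitz \cite{Hur}.

\begin{lm}\label{lem:transcendence}
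Let $y = \sum y_ns^n \in \C(t)[[s]]$ and $d_n = \deg y_n$. If there is some $\eta > 1$ with $d_{n+1} \ge \eta\, d_n > 0$ for all $n \gg 0$, then $y$ is differentially transcendental.
\end{lm}

\begin{proof}
Suppose not, and put $\theta = s\,\partial/\partial s$. Then there is a nonzero $P \in \C(t)[s][U_0,\ldots,U_k]$ with $P[y] = 0$, where $P[y]$ stands for $P(y,\theta y,\ldots,\theta^ky)$. Choose $P$ of least total degree $D$ in $U_0,\ldots,U_k$, and set $P_i = \partial P/\partial U_i$. By minimality, the series $P_i[y]$ are not all zero. Let $\nu$ be the least of their orders in $s$, and let $c_i \in \C(t)$ be the coefficient of $s^\nu$ in $P_i[y]$. For $n \gg 0$, the element $L(n) = \sum_i c_in^i$ has degree $\max_i \deg c_i$, since the coefficient of that power of $t$ in its expansion at infinity is a nonzero polynomial in $n$.

Let $n > \nu$ and $\bar y = \sum_{j < n} y_js^j$. Taylor expansion at $y$ gives
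\[
P[\bar y] \equiv -\sum_i P_i[y]\, \theta^i(y - \bar y) \pmod{s^{2n}}.
\]
So $-L(n)y_n$ is the coefficient of $s^{n+\nu}$ in $P[\bar y]$. This coefficient is an integer combination of products of a coefficient of $P$ with at most $D$ factors $y_j$. In each product the indices $j$ are less than $n$ and add up to at most $n + \nu$. Hence all but at most one of them are bounded by $n' = \lfloor (n+\nu)/2 \rfloor$. The sequence $(d_n)$ eventually increases to infinity, so there is a constant $C$ with
\[
d_n \le C + d_{n-1} + D\,d_{n'} \quad \text{for all } n \gg 0.
\]
Dividing by $d_n$ and letting $n \to \infty$ yields $1 \le 1/\eta$, a contradiction.
\end{proof}

We now describe shift filtrations for which the degree of $H_{A_n}(t)$ can be found exactly. Let $\sA$ be generated up to shifting by $r$ monomials. Suppose there are linear maps $\lambda_k \colon \Z^2 \to \Z^r$, $k \in \N$, with the following property.

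\begin{itemize}
\item[(C1)] For every $n$, the map $\lambda(\bq) = \big(\lambda_k(q_{k-1},q_k)\big)_{k \in [n]}$ is an isomorphism from the group of all $\bq = (q_0,\ldots,q_n) \in \Z^{n+1}$ with $q_0 = q_n = 0$ onto $\ker \pi_n$. Each component of $\lambda_k(p,p')$ has the form $\xi p + \xi'p'$ with $\xi\xi' \le 0$.
\end{itemize}

For $p,p' \in \N_0$, we say that a column $\bu_k \in \N_0^r$ \emph{allows the step} $p \to p'$ if $\lambda_k(p,p') \le \bu_k$. The step $0 \to 0$ is always allowed. A \emph{path} for $\bu = (\bu_1,\ldots,\bu_n) \ge 0$ is a sequence $q_0 = 0, q_1,\ldots,q_n$ in $\N_0$ such that each $\bu_k$ allows $q_{k-1} \to q_k$. We call $\bu$ \emph{reduced} if the zero path is its only path with $q_n = 0$.

The next lemma rests on the well-known fact that the solutions of monotone inequalities in two variables are closed under taking maxima (see, e.g., \cite{HN}).

\begin{lm}\label{lem:reduced}
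Assume {\rm (C1)}. Then each $\bb \in S_n$ is the image under $\pi$ of exactly one reduced $\bu$.
\end{lm}

\begin{proof}
Fix $\bu \ge 0$ with $\pi(\bu) = \bb$. The map $\bq \mapsto \bu - \lambda(\bq)$ is a bijection from
\[
\mathcal{Q} = \{\bq \in \Z^{n+1} \mid q_0 = q_n = 0,\ \lambda(\bq) \le \bu\}
\]
onto the finite set of non-negative preimages of $\bb$. By definition, $\bu - \lambda(\bq)$ is reduced if and only if $\bq$ is a maximal element of $\mathcal{Q}$ in the entrywise order. If two pairs satisfy an inequality $\xi p + \xi'p' \le u$ with $\xi\xi' \le 0$, then so does their entrywise maximum. Hence $\mathcal{Q}$ is closed under entrywise maxima, and it has exactly one maximal element.
\end{proof}

It is convenient to count in probabilistic terms. For $0 < t < 1$, let the entries of $\bu$ be independent random variables, each of which is at least $i$ with probability $t^i$ for $i \in \N_0$. A given $\bu$ with $n$ columns then has probability $(1-t)^{rn}t^{|\bu|}$. By Lemma~\ref{lem:reduced}, the probability that $\bu$ is reduced is
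\[
Z_n = (1-t)^{rn}H_{A_n}(t).
\]
We impose two more conditions, for every $k \in \N$. The second involves a real number $\psi > 0$ and integers $\gamma > 0$ and $\alpha_k,\beta_k \ge 0$.

\begin{itemize}
\item[(C2)] If $\bu_k$ allows $0 \to p'$ for some $p' \ge 1$, then it allows $0 \to 1$. If it allows $p \to p'$ and $1 \le \tilde p \le p$, then it allows $\tilde p \to \tilde p'$ for some $\tilde p'$ with $0 \le \tilde p' \le p'$.

\item[(C3)] Let $p,p' \ge 1$. The events that $\bu_k$ allows $0 \to 1$ and that it allows $p \to 0$ are independent, with probabilities $t^{\gamma - \beta_k}$ and $t^{\alpha_kp}$. Let $T_k(p,p')$ be the probability that $\bu_k$ does not allow $0 \to 1$ and that $p'$ is the least element of $\N_0$ for which it allows $p \to p'$. Then $T_k(p,p') = 0$ if $p' > \lceil \psi p \rceil$. Otherwise, $T_k(p,p')$ is a polynomial in $t$ of degree exactly $\gamma + \alpha_kp - \beta_kp'$.
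\end{itemize}

Define the \emph{state} of $(\bu_1,\ldots,\bu_k)$ as the least positive last entry of a path, and as $\infty$ if no path has a positive last entry. For $p \in \N$, let $P_k(p)$ be the probability that $(\bu_1,\ldots,\bu_k)$ is reduced and has state $p$. Thus $Z_0 = 1$ and $P_0(p) = 0$. Put $h_1 = 1$ and $h_{k+1} = \lceil \psi h_k \rceil$.

\begin{lm}\label{lem:recursion}
Assume {\rm (C1)--(C3)}. For all $k,p' \ge 1$, one has
\begin{align}
Z_k &= Z_{k-1} - \sum_{p \ge 1} t^{\alpha_kp}P_{k-1}(p), \label{eq:Z}\\
P_k(p') &= \varepsilon(p')\, t^{\gamma - \beta_k}Z_k + \sum_{p \ge 1} P_{k-1}(p)\,T_k(p,p'), \label{eq:P}
\end{align}
where $\varepsilon(1) = 1$ and $\varepsilon(p') = 0$ for $p' > 1$. Moreover, $P_k(p) = 0$ if $p > h_k$, and all $Z_k$ and $P_k(p)$ are polynomials in $t$.
\end{lm}

\begin{proof}
If $(\bu_1,\ldots,\bu_k)$ is reduced, then so is $(\bu_1,\ldots,\bu_{k-1})$, because $0 \to 0$ is allowed. Suppose the latter is reduced and has state $p$. A nonzero path with $q_k = 0$ must have $q_{k-1} > 0$, and so $q_{k-1} \ge p$. By (C2), such a path exists if and only if $p$ is finite and $\bu_k$ allows $p \to 0$. This proves \eqref{eq:Z}.

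Now suppose $(\bu_1,\ldots,\bu_k)$ is reduced. If $\bu_k$ allows $0 \to 1$, the new state is $1$. By the independence in (C3), this case has probability $t^{\gamma - \beta_k}Z_k$. If $\bu_k$ does not allow $0 \to 1$, then by (C2) every path with $q_k > 0$ has $q_{k-1} > 0$, and so $q_{k-1} \ge p$. Again by (C2), the new state is the least $p'$ for which $p \to p'$ is allowed, and it is $\infty$ if $p = \infty$ or there is no such $p'$. This proves \eqref{eq:P}. The remaining claims follow by induction on $k$.
\end{proof}

\begin{prop}\label{prop:degree}
Assume {\rm (C1)--(C3)} with $\psi > 1$. Suppose $\mu = \alpha_{k+1} - \beta_k$ is positive and independent of $k$. Then $Z_n$ has degree
\[
\delta_n = \gamma(n-1) + \mu(h_1 + \cdots + h_{n-1})
\]
for all $n \in \N$, and $\equivH_\sA$ is differentially transcendental.
\end{prop}

\begin{proof}
We show by induction on $k$ that $\deg Z_k = \delta_k$ and
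\[
\deg P_k(p) \le \delta_k + \gamma - \beta_kp, \quad \text{with equality if } p = h_k.
\]
For $k = 1$ this holds, since $Z_1 = 1$, $P_1(1) = t^{\gamma - \beta_1}$ and $P_1(p) = 0$ for $p > 1$.

Let $k \ge 2$, and note that $\delta_k = \delta_{k-1} + \gamma + \mu h_{k-1}$. Only indices $p \le h_{k-1}$ contribute to \eqref{eq:Z} and \eqref{eq:P}. For these,
\[
\deg \big(t^{\alpha_kp}P_{k-1}(p)\big) \le \delta_{k-1} + \gamma + \mu p \le \delta_k,
\]
and the degree equals $\delta_k$ exactly when $p = h_{k-1}$. As $\deg Z_{k-1} < \delta_k$, Equation \eqref{eq:Z} gives $\deg Z_k = \delta_k$. In the same way,
\[
\deg \big(P_{k-1}(p)T_k(p,p')\big) \le \delta_{k-1} + 2\gamma + \mu p - \beta_kp' \le \delta_k + \gamma - \beta_kp'.
\]
The first summand of \eqref{eq:P} obeys the same bound. For $p' = h_k$ this summand is absent, because $h_k \ge 2$, and the bound is attained by the term with $p = h_{k-1}$ and by no other. This completes the induction.

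Since $h_{k+1} \ge \psi h_k$, the sums $\sigma_n = h_1 + \cdots + h_{n-1}$ satisfy $\sigma_{n+1} \ge \psi\sigma_n$. Hence $\deg H_{A_n} = \delta_n - rn = \mu\sigma_n + O(n)$ satisfies the hypothesis of Lemma~\ref{lem:transcendence} for any $\eta$ with $1 < \eta < \psi$.
\end{proof}

\section{Filtrations with Transcendental Hilbert Series}\label{sec:examples}

We first show that the bound in Theorem~\ref{thm:rational}(a) cannot be raised. Write $x_k,y_k,z_k$ for $x_{1,k},x_{2,k},x_{3,k}$. The relations of the following algebras come from a Lawrence lifting (see \cite[Chapter 7]{Stu}).

\begin{thm}\label{thm:cubic}
Let $e \ge 3$ and $l = e-1$. The shift filtration of degree $e$ given by
\[
A_n = \K[\,x_kz_k^l,\ y_kz_k^l,\ x_ky_{k+1}^l,\ y_kx_{k+1}^l \mid k \in [n]\,]
\]
has a differentially transcendental equivariant Hilbert series. The polynomial $(1-t)^{4n}H_{A_n}(t)$ has degree $2(n-1) + l + l^2 + \cdots + l^{n-1}$.
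\end{thm}

\begin{proof}
Consider an integer vector with columns $(a_k,b_k,c_k,d_k)$, which are zero for $k \notin [n]$. Comparing the exponents of $z_k$, $x_k$ and $y_k$ shows that it lies in $\ker \pi_n$ if and only if
\[
a_k + b_k = 0, \quad a_k + c_k + l\,d_{k-1} = 0, \quad b_k + d_k + l\,c_{k-1} = 0 \quad \text{for } k \in [n+1].
\]
These equations give $c_k + d_k = -l(c_{k-1} + d_{k-1})$, so $d_k = -c_k$ for all $k$. With $q_k = c_k$, they then reduce to $a_k = -b_k = lq_{k-1} - q_k$ for $k \in [n]$ and $q_n = 0$. Thus (C1) holds with
\[
\lambda_k(p,p') = (lp - p',\ p' - lp,\ p',\ -p').
\]

A column $(a,b,c,d) \ge 0$ allows $p \to p'$ if and only if
\[
lp - a \le p' \le \min\{lp + b,\ c\}.
\]
The first part of (C2) is immediate. For the second part, take $\tilde p' = \max\{0, l\tilde p - a\}$.

Let $p,p' \ge 1$. The step $0 \to 1$ is allowed if and only if $b,c \ge 1$, and $p \to 0$ is allowed if and only if $a \ge lp$. These events are independent, with probabilities $t^2$ and $t^{lp}$. The event that defines $T_k(p,p')$ is
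\[
a = lp - p', \quad c \ge p', \quad b = 0.
\]
Hence $T_k(p,p') = (1-t)^2t^{lp}$ if $p' \le lp$, and $T_k(p,p') = 0$ otherwise. So (C3) holds with $\psi = \alpha_k = l$, $\beta_k = 0$ and $\gamma = 2$. Proposition~\ref{prop:degree} applies with $\mu = l$ and $h_k = l^{k-1}$.
\end{proof}

\begin{ex}
For $e = 3$, Lemma~\ref{lem:recursion} gives $Z_1 = 1$, $Z_2 = 1 - t^4$ and
\[
Z_3 = 1 - 2t^4 - t^6 + 2t^7 - t^8 + 2t^9 - t^{10}.
\]
In general, $Z_n$ has degree $2^n + 2n - 4$.
\end{ex}

The shifts of a single monomial are algebraically independent, so a counterexample needs at least two monomials. Two are enough, even in one row of variables.

\begin{thm}\label{thm:one row}
Let $0 < a < b < e$ be integers such that $aj \le e \le bj$ for some integer $j$. (This always holds if $a = 1$.) Consider the shift filtration $\sA$ with
\[
A_n = \K[\,x_k^ax_{k+1}^{e-a},\ x_k^bx_{k+1}^{e-b} \mid k \in [n]\,].
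\]
If $2b \ge e$, then $\equivH_\sA$ is rational. If $2b < e$, then it is differentially transcendental. In particular, the latter holds for $\K[x_kx_{k+1}^4,\ x_k^2x_{k+1}^3 \mid k \in [n]]$.
\end{thm}

\begin{proof}
Dividing $a,b,e$ by their greatest common divisor changes neither the hypotheses nor the isomorphism type of $A_n$. So we assume that this divisor is one. Put $a' = e-a$, $b' = e-b$, $\psi = b'/b$ and $l = j-1$. The assumption on $j$ says that
\begin{equation}\label{eq:slopes}
\psi \le l \le a'/a, \quad \text{and so} \quad \lceil \psi p \rceil \le lp \le a'p/a \ \text{ for all } p \in \N_0.
\end{equation}

Identify the two rows of an element of $\Z^{[2] \times [n]}$ with polynomials $U,V \in \Z[X]$ of degree less than $n$. Then $\pi_n$ becomes $(U,V) \mapsto Uf + Vg$ with $f = a + a'X$ and $g = b + b'X$. These two polynomials have no common factor in the factorial ring $\Z[X]$. Hence $\ker \pi_n$ consists of the pairs $(Qg,-Qf)$ with $Q \in \Z[X]$ and $\deg Q \le n-2$. Writing $Q = \sum_{k=1}^{n-1} (-1)^kq_kX^{k-1}$, we obtain (C1) with
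\[
\lambda_k(p,p') = (-1)^k\,(bp' - b'p,\ a'p - ap').
\]
We check (C2) and (C3) for a column $\bu_k = (u,v)$ in two cases. In both, the first part of (C2) is clear from the displayed description of the allowed steps.

\emph{Case 1:} Let $k$ be odd. The step $p \to p'$ is allowed if and only if
\[
\frac{b'p - u}{b} \le p' \le \frac{a'p + v}{a}.
\]
By \eqref{eq:slopes}, the number $\max\{0, \lceil (b'p - u)/b \rceil\}$ always satisfies the upper bound. So it is the least $p'$ for which $p \to p'$ is allowed. It is non-decreasing in $p$, which gives (C2).

Let $p,p' \ge 1$. The step $0 \to 1$ is allowed if and only if $v \ge a$, and $p \to 0$ is allowed if and only if $u \ge b'p$. The event that defines $T_k(p,p')$ is
\[
v < a, \quad b'p - bp' \le u < b'p - bp' + b.
\]
It is non-empty exactly when $p' \le \lceil \psi p \rceil$, and then
\[
T_k(p,p') = (1 - t^a)\big(t^{\max\{0,\,b'p - bp'\}} - t^{b'p - bp' + b}\big).
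\]
Thus (C3) holds with $\gamma = a+b$, $\alpha_k = b'$ and $\beta_k = b$.

\emph{Case 2:} Let $k$ be even. The step $p \to p'$ is allowed if and only if
\[
\frac{a'p - v}{a} \le p' \le \frac{b'p + u}{b}.
\]
Suppose it is allowed and $1 \le \tilde p \le p$. By \eqref{eq:slopes}, the pair $\big(\tilde p,\, p' - l(p - \tilde p)\big)$ also satisfies both inequalities. The upper bound is non-negative, so (C2) holds with $\tilde p' = \max\{0, p' - l(p - \tilde p)\}$.

Let $p,p' \ge 1$. The step $0 \to 1$ is allowed if and only if $u \ge b$, and $p \to 0$ is allowed if and only if $v \ge a'p$. The event that defines $T_k(p,p')$ is
\[
bp' - b'p \le u < b, \quad a'p - ap' \le v < a'p - ap' + a.
\]
The condition on $u$ can be met exactly when $p' \le \lceil \psi p \rceil$. In that case $a'p - ap' \ge 0$ by \eqref{eq:slopes}, and
\[
T_k(p,p') = \big(t^{\max\{0,\,bp' - b'p\}} - t^b\big)\,t^{a'p - ap'}(1 - t^a).
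\]
Thus (C3) holds with $\gamma = a+b$, $\alpha_k = a'$ and $\beta_k = a$.

If $2b < e$, then $\psi > 1$ and $\alpha_{k+1} - \beta_k = e - a - b > 0$ for every $k$. So Proposition~\ref{prop:degree} applies.

If $2b \ge e$, then $\psi \le 1$ and $h_k = 1$ for all $k$. By Lemma~\ref{lem:recursion}, the vector $(Z_k,P_k(1))$ arises from $(Z_{k-1},P_{k-1}(1))$ by a $2 \times 2$ matrix over $\Z[t]$ that depends only on the parity of $k$. Hence $\sum Z_ns^n$ is rational, and so is $\equivH_\sA$.
\end{proof}

These examples also mark a limit for the method of formal languages.

\begin{cor}\label{cor:no language}
Let $\sA$ be a filtration as in Theorem~\ref{thm:cubic}, or as in Theorem~\ref{thm:one row} with $2b < e$.
\begin{itemize}
\item[(a)] No regular language, and more generally no unambiguous context-free language, represents $\sA$.
\item[(b)] If $\sB$ is any family with a non-artinian member, then $\equivH_{\sA \boxtimes \sB}$ is not rational.
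\end{itemize}
\end{cor}

\begin{proof}
(a) Suppose such a language represents $\sA$ for $n \ge n_0$. Intersect it with the regular language of words that have at least $n_0$ $\tau$-letters. The result is unambiguous and context-free, so its generating function $\sum_{n \ge n_0} H_{A_n}(t)s^n$ is algebraic by the Chomsky--Sch\"utzenberger theorem \cite{CS}. Then $\equivH_\sA$ is algebraic as well, a contradiction.

(b) This follows from Theorem~\ref{thm:Segre}(b).
\end{proof}

\smallskip

\textbf{Future Directions.} Our results determine the degrees in which rationality always holds, but they do not classify the individual shift filtrations with a rational equivariant Hilbert series. We do not know whether the assumption on $j$ in Theorem~\ref{thm:one row} can be dropped when $2b < e$. The first case it excludes is $(a,b,e) = (4,5,11)$. We also do not know whether there is a counterexample of degree three or four in a single row of variables.

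Maraj and Nagel showed that rationality does not force the presentation ideals to be finitely generated up to shifting \cite[Corollary 6.9 and Theorem 7.5]{MN2}. The converse implication remains open, although Theorem~\ref{thm:rational}(c) covers the case of Gr\"obner bases of bounded degree. It is also open whether Theorem~\ref{thm:rational}(a) extends to algebras generated by quadrics that are not monomials.

\end{document}
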